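\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\dd}{\mathbf{d}}

\begin{document}

\title[Degenerations of modules over string algebras]{A geometric model for the degenerations of modules over string algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine the closures of the families of string and band modules in the module varieties of an arbitrary string algebra. We regard a module as a system of curves on a surface. We show that one family degenerates to another if and only if its curves arise from those of the other by resolving crossings and joining endpoints, one at a time. This answers a question of Marquardt, and it describes all degenerations of any direct sum of string modules. Furthermore, we show that the closure of a family is a union of families. The proofs are based on the Bruhat order for drawings of curves on train tracks.
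\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A module $M$ degenerates to a module $N$ if $N$ lies in the closure of the orbit of $M$. For most algebras it is hard to decide when this happens. By work of Riedtmann and Zwara \cite{Riedtmann,Zwara00}, it is equivalent to the existence of an exact sequence $0\to Z\to Z\oplus M\to N\to 0$, but this criterion involves an unknown module $Z$. Explicit answers are available for special classes, such as algebras of finite representation type \cite{Zwara99} and tame quivers \cite{Bongartz}.

String algebras go back to the work of Gelfand and Ponomarev \cite{GP} on pairs of matrices annihilating each other, and they include all gentle algebras. Their indecomposable modules are the string and band modules \cite{BR,CB18}, and the morphisms between these were described in \cite{CB89,Krause}. For gentle algebras the irreducible components of the module varieties were studied in \cite{GLFS}. The degenerations, however, have remained undetermined.

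The most general results so far are due to Marquardt \cite{Mar25}. For a gentle algebra she considers the \emph{families} of modules with prescribed strings and bands, the band parameters being free. She shows that two combinatorial operations give rise to degenerations of families: deleting an arrow, and resolving a configuration called a reaching in \cite{PPP}. In all her examples every cover relation is of one of these two kinds, and she asks whether this is true in general. The case of chain complexes is treated in \cite{Mar26}, see also \cite{ABFMWW}.

We approach the problem through the geometric model of Opper, Plamondon and Schroll \cite{OPS}, see also \cite{HKK} and, for module categories, \cite{BCS}. In this model indecomposable objects are curves on a surface, morphisms are crossings, and mapping cones are obtained by resolving crossings. We show that the same surgery on curves accounts for all degenerations of families.

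More precisely, let $A$ be any string algebra. We prove that if the closure of one family meets a second family, then it contains it, and that this happens if and only if the curves of the first are obtained from those of the second by successively resolving crossings and joining endpoints (Theorem~\ref{thm:main}). In particular, Marquardt's question has a positive answer (Corollary~\ref{cor:covers}), and we obtain the orbit closure of every direct sum of string modules (Corollary~\ref{cor:strings}). For the orbit of a single module with band summands our condition is necessary, but we do not determine such an orbit closure.

The paper is organised as follows. In Section~\ref{sec:curves} we introduce curves and their resolutions and state the main result. In Section~\ref{sec:tracks} we replace the algebra by a train track. The closures of families on a track are described by the Bruhat order in Section~\ref{sec:closures}, and by resolutions of single crossings in Section~\ref{sec:resolutions}. Finally, in Section~\ref{sec:back} we return to string algebras.

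\subsection*{Comparison with work of Marquardt, He and Pink--Wedhorn--Ziegler}
The fact that resolutions give degenerations is due, for gentle algebras, to Marquardt. We include a proof since we need it for all string algebras and all crossings. What is new is the converse, together with the statement that the families form a stratification. On a coherently oriented track without endpoints our families are close relatives of the pieces of Lusztig \cite{Lusztig}, whose closures were determined by He \cite{He}, see also \cite{PWZ}. Section~\ref{sec:closures} adapts their method. String algebras require more: curves may have endpoints and may run through an arrow in both directions, and the ranks of arrows may drop. Moreover, the Bruhat order changes many crossings at once, and a separate argument is needed to change them one at a time.

\subsection*{Remarks on the origin of the methods}
The splitting of tracks is a form of the classical reduction of matrix problems and of B\'edard's induction as used in \cite{Lusztig}. Related devices appear in \cite{HKK,HRW}. The heights in Section~\ref{sec:resolutions} are the stackings of Louder and Wilton \cite{LW}. The way in which we use them is modelled on flips in subword complexes \cite{KM} and on brick polytopes \cite{PS}.

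\section*{Conventions}

The field $K$ is algebraically closed, of any characteristic. Modules are finite-dimensional and are identified with representations of a quiver. The path $\beta\alpha$ is $\beta$ followed by $\alpha$. We write $\ell$ for the length and $\leq$ for the Bruhat order on the symmetric group $S_n$, and $B\subset\GL_n$ for the upper triangular matrices. We use the following standard facts, see \cite{BB,Springer}.
\begin{enumerate}
\item[(B1)] We have $\overline{BwB}=\bigcup_{v\leq w}BvB$, and $v\leq w$ if and only if $v$ is the product of a subword of a given reduced word for $w$. Exchanging an inverted pair lowers a permutation, and exchanging any other pair raises it.
\item[(B2)] The set $\overline{BxB}\cdot\overline{ByB}$ is closed, and it is the union of the cells $Bx'y'B$ with $x'\leq x$ and $y'\leq y$. If $\ell(xy)=\ell(x)+\ell(y)$, then $BxB\cdot ByB=BxyB$.
\item[(B3)] A double coset of two Young subgroups has a unique shortest element $d$. Each of its elements can be written as $xdy$, with $x$ and $y$ in the two subgroups, in such a way that the lengths add.
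\end{enumerate}

\section{Curves and families of modules for string algebras}\label{sec:curves}

In this section we recall the description of modules by curves, and we state our main result.

\subsection{The surface of a string algebra}

\begin{definition}
A \emph{string algebra} is an algebra $A=KQ/I$, where $Q$ is a finite quiver and $I$ is generated by paths of length at least $2$, such that
\begin{enumerate}
\item every vertex is the source of at most two arrows and the target of at most two arrows;
\item for every arrow $\beta$ there is at most one arrow $\alpha$ with $\beta\alpha\notin I$, and at most one arrow $\gamma$ with $\gamma\beta\notin I$.
\end{enumerate}
We do not require $A$ to be finite-dimensional.
\end{definition}

As in \cite{BR}, we distribute the ends of arrows at each vertex over two \emph{sides}, $+$ and $-$. We do so in such a way that each side has at most one incoming arrow $\beta$ and at most one outgoing arrow $\alpha$, and that $\beta\alpha\in I$ if it has both. The cyclic order
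\[
(\text{incoming }+,\ \text{outgoing }+,\ \text{incoming }-,\ \text{outgoing }-)
\]
makes $Q$ a ribbon graph, and we denote its ribbon surface by $S_A$. For a gentle algebra this is, up to orientation, the surface of \cite{OPS}. We orient it so that a curve leaving a vertex through a given side turns left to follow the outgoing arrow, and right to follow the incoming one.

\subsection{Wirings, diagrams and families}

\begin{definition}
A \emph{wiring} $W$ of dimension vector $\dd$ consists of a set $\Omega_v$ with $d_v$ elements for each vertex $v$, and of a set of \emph{$\alpha$-edges} from $\Omega_{s(\alpha)}$ to $\Omega_{t(\alpha)}$ for each arrow $\alpha$. We require that each element of $\Omega_v$ carries at most one end of an edge on each side, and that no directed path of edges spells a path in $I$.
\end{definition}

The components of $W$ are curves on $S_A$. They are either arcs, which correspond to strings, or closed curves, which correspond to powers of bands. We call $W$ \emph{reduced} if none of its closed curves is a proper power. The \emph{diagram} $[W]$ is the multiset of strings and bands of $W$, where the $j$-th power of a band counts as $j$ copies of the band. Every diagram comes from a unique reduced wiring, up to isomorphism.

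A \emph{monomial module} of $W$ has the elements of the sets $\Omega_v$ as a basis, and every edge acts by a non-zero scalar. Now let $D$ be a diagram. In a monomial module of its reduced wiring, we may replace the $\mu$ copies of a band by a single copy which carries the space $K^\mu$ and an arbitrary monodromy in $\GL_\mu$. The \emph{family} $\cO_D\subset\rep(A,\dd)$ consists of the modules isomorphic to one obtained in this way. It has the following properties.
\begin{enumerate}
\item[(F1)] It is the image of $\GL_{\dd}\times\prod\GL_\mu$, hence irreducible and constructible.
\item[(F2)] It contains the monomial modules of every wiring $W$ with $[W]=D$. If $W$ is reduced, then their orbits form a dense subset, since the diagonalisable matrices are dense.
\end{enumerate}
By the classification of string and band modules \cite{BR,CB18}, the module variety $\rep(A,\dd)$ is the disjoint union of the finitely many families of dimension vector $\dd$. For gentle algebras these are the families of \cite{Mar25}.

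\subsection{Crossings and their resolutions}

Let $a\in\Omega_v$, and let $\epsilon$ be a side of $v$. Walk along the curve through $a$, leaving $a$ on the side $\epsilon$. Write $1$ for each edge traversed forwards, $-1$ for each edge traversed backwards, and infinitely many zeros if the curve ends. This gives a sequence $r^\epsilon(a)$, and we order such sequences lexicographically.

\begin{definition}\label{def:crossing}
Two elements $a,b\in\Omega_v$ form a \emph{crossing} if
\[
r^+(a)<r^+(b)\qquad\text{and}\qquad r^-(a)<r^-(b).
\]
To \emph{reconnect} two elements of $\Omega_v$ is to exchange whatever is attached to them on the side $+$. To \emph{resolve} a crossing is to reconnect its two elements.
\end{definition}

At a crossing the curve through $b$ leaves to the left of the curve through $a$ in both directions, so their lifts to the universal cover of $S_A$ cross. Their common segment is a factor of one curve and a submodule of the other. Thus crossings are the reachings of \cite{PPP,Mar25}, and their resolution is the surgery that describes mapping cones in \cite{OPS}. The two elements may lie on the same curve, and the common segment may overlap itself.

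If $a$ and $b$ leave through the same arrow on some side, then reconnecting them and reconnecting their two neighbours give isomorphic wirings. In particular, if $r^\epsilon(a)=r^\epsilon(b)$ is eventually zero, then reconnecting $a$ and $b$ does not change the wiring, up to isomorphism.

\begin{definition}
A diagram $D$ is an \emph{elementary resolution} of $D'$ if $D=[W]$ for a wiring $W$ obtained from the reduced wiring of $D'$ either by resolving one crossing, or by joining two endpoints with one new edge.
\end{definition}

\subsection{Main result on degenerations}

We can now state our main result.

\begin{theorem}\label{thm:main}
Let $A$ be a string algebra, and let $D$ and $D'$ be diagrams of the same dimension vector. Then the following are equivalent.
\begin{enumerate}
\item The family $\cO_{D'}$ meets $\overline{\cO_D}$.
\item The family $\cO_{D'}$ is contained in $\overline{\cO_D}$.
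\item There is a sequence of diagrams $D'=D_0,D_1,\dots,D_r=D$, with $r\geq0$, in which each $D_i$ is an elementary resolution of $D_{i-1}$.
\end{enumerate}
\end{theorem}

We write $D'\preceq D$ if (2) holds. This is a partial order, because two disjoint irreducible constructible sets cannot have the same closure. The following two statements are immediate consequences of the theorem.

\begin{corollary}\label{cor:covers}
The families form a stratification of $\rep(A,\dd)$, whose closure order does not depend on $K$. If $D$ covers $D'$ in this order, then $D$ is an elementary resolution of $D'$.
\end{corollary}

\begin{corollary}\label{cor:strings}
Let $M$ be a direct sum of string modules, and let $N$ be any module. Then $M$ degenerates to $N$ if and only if the diagram of $M$ is obtained from that of $N$ by a sequence of elementary resolutions. In particular, this does not depend on the band parameters of $N$.
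\end{corollary}

\section{Representations of train tracks}\label{sec:tracks}

In this section we introduce a class of linear algebra problems that is stable under the reductions needed in our proofs.

\subsection{Tracks and their wirings}

\begin{definition}
A \emph{track} $T$ is a finite graph whose edges, called \emph{branches}, carry positive integer weights $n_e$. We write $n_h=n_e$ for the two halves $h$ of a branch $e$. Every vertex is of one of the following kinds:
\begin{itemize}
\item a \emph{stop}, which has a single half, of weight $1$;
\item a \emph{switch}, which has a \emph{trunk} $h$, a \emph{lower twig} $h_1$ and an \emph{upper twig} $h_2$, with $n_h=n_{h_1}+n_{h_2}$;
\item a \emph{trivial switch}, which has a trunk and one twig of the same weight.
\end{itemize}
A \emph{representation} $X$ of $T$ consists of a vector space $X_e$ of dimension $n_e$ for each branch, also denoted by $X_h$ for its halves, and of an exact sequence
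\[
0\longrightarrow X_{h_1}\longrightarrow X_h\longrightarrow X_{h_2}\longrightarrow 0
\]
for each switch. At a trivial switch this is an isomorphism.
\end{definition}

In all constructions below, branches of weight zero are to be omitted.

Place the standard exact sequence of coordinate spaces at each switch. A representation is then given by one gluing matrix for each branch, that is, by a point of
\[
R_T=\prod_e\GL_{n_e}.
\]
Let $G_T$ be the product of a copy of $K^*$ for each stop and, for each switch, of the parabolic subgroup of $\GL_{n_h}$ preserving the standard sequence. Its orbits on $R_T$ are the isomorphism classes of representations.

A \emph{wiring} of $T$ consists of a set $\Omega_e$ of $n_e$ \emph{strands} for each branch, and of an identification $\Omega_h=\Omega_{h_1}\sqcup\Omega_{h_2}$ at each switch. The strands link up to form arcs between stops and closed curves, all of them immersed in the graph $T$. Reduced wirings, diagrams, monomial representations and the families $\cO_D\subset R_T$ are defined as in Section~\ref{sec:curves}. Properties (F1) and (F2) still hold, with $G_T$ in place of $\GL_\dd$.

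A \emph{pair} consists of two strands on the same branch. To \emph{reconnect} it is to cut both strands and rejoin them the other way. We may follow a pair in either direction. It never reaches a stop, and it \emph{separates} when its two strands pass from a trunk into different twigs. Reconnecting a pair before or after a switch at which it does not separate gives isomorphic wirings.

A pair is a \emph{crossing} if it separates in both directions, and the same strand takes the upper twig both times. A \emph{resolution} of a diagram is a diagram obtained by reconnecting a crossing of its reduced wiring.

\subsection{Merging and splitting}

If a trivial switch joins two different branches, we may \emph{merge} them into one branch. This identifies the isomorphism classes of representations, the wirings and the resolutions of the two tracks.

A branch $e$ is \emph{large} if its halves $h$ and $h'$ are both trunks of non-trivial switches. Let $(p_1,p_2)$ and $(q_1,q_2)$ be the twigs at $h$ and $h'$, respectively. A representation $X$ gives subspaces $U=X_{p_1}$ and $V=X_{q_1}$ of $X_e$. Put
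\[
X_{11}=U\cap V,\quad X_{12}=U/(U\cap V),\quad X_{21}=V/(U\cap V),\quad X_{22}=X_e/(U+V).
\]
The matrix $m=(m_{ij})=(\dim X_{ij})$ is the \emph{grid} of $X$ at $e$. For a wiring, the \emph{cell} $(i,j)$ is the set of strands of $e$ running from $p_i$ to $q_j$, and the grid records the sizes of the cells. The grid of a wiring depends only on its diagram $D$, and it is the grid of every representation in $\cO_D$.

The \emph{split track} $T_m$ is obtained by removing $e$ and its two switches, and adding branches $e_{ij}$ of weight $m_{ij}$. Each $p_i$ becomes a trunk with twigs $(e_{i1},e_{i2})$, and each $q_j$ becomes a trunk with twigs $(e_{1j},e_{2j})$. The spaces $X_{ij}$ turn $X$ into a representation $X'$ of $T_m$, and the cells do the same for wirings.

\begin{lemma}\label{lem:split}
\begin{enumerate}
\item The assignment $X\mapsto X'$ is a bijection from the isomorphism classes of representations of $T$ with grid $m$ to those of $T_m$.
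\item The wirings of $T$ with grid $m$ correspond bijectively to the wirings of $T_m$. This is compatible with reduced wirings, diagrams and families.
\item A pair on a branch other than $e$ is a crossing on $T$ if and only if it is a crossing on $T_m$. Every crossing on $T_m$ can be followed to such a branch. So can every crossing on $T$, unless it consists of a strand of the cell $(1,1)$ and a strand of the cell $(2,2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given a representation of $T_m$, split its four new sequences and put $X_e=\bigoplus X_{ij}$, with $U=X_{11}\oplus X_{12}$ and $V=X_{11}\oplus X_{21}$. This proves surjectivity. Conversely, every representation of $T$ has such a decomposition. A map $X_e\to Y_e$ preserving $U$ and $V$ then has nine blocks: the four diagonal ones, the four blocks
\[
X_{12}\to Y_{11},\quad X_{22}\to Y_{21},\quad X_{21}\to Y_{11},\quad X_{22}\to Y_{12},
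\]
and $X_{22}\to Y_{11}$. An isomorphism $X'\to Y'$ prescribes the diagonal blocks, and its components at $p_1,p_2,q_1,q_2$ each prescribe one of the four displayed blocks. Hence it lifts to an isomorphism $X\to Y$.

(2) The cell used by a curve is determined by the twigs through which it enters and leaves $e$. The bases of monomial representations are adapted to the cells, and the same holds after monodromies have been inserted.

(3) A pair entering $e$ from $p_i$ separates at $h'$ exactly when its strands lie in the cells $(i,1)$ and $(i,2)$. On $T_m$ it then separates at the new switch of $p_i$, with the same upper strand. Otherwise it reaches the same $q_j$ on both tracks. The same holds in the other direction. A pair on $e_{ij}$ continues to $p_i$. A pair on $e$ that continues to no twig uses either the cells $(1,1)$ and $(2,2)$, or the cells $(1,2)$ and $(2,1)$. Only the first kind is a crossing.
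\end{proof}

The \emph{size} of $T$ is $\sum_e 9^{n_e}$. Merging lowers the size. So does replacing one branch by at most eight lighter ones, and in particular splitting.

Call $T$ \emph{terminal} if it admits neither a merger nor a large branch. A trivial switch then only occurs on a circle made of one branch. If there were a non-trivial switch, then a branch of maximal weight in its component would be large. Thus a terminal track is a disjoint union of circles and of intervals of weight $1$. It has a single diagram, a single family and no crossings. By induction on the size, Lemma~\ref{lem:split} shows that for every track $T$, the variety $R_T$ is the disjoint union of the finitely many families $\cO_D$.

\section{Closures of families on a train track}\label{sec:closures}

Throughout this section $T$ is a track. We show that the closure of a family can be read off from a drawing of its curves.

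\subsection{Statement of the theorem}

An \emph{ordering} of a wiring is a total order on $\Omega_h$ for every half $h$, such that at each switch the order on the trunk is the order on the lower twig followed by the order on the upper twig. Orient the branches arbitrarily. Comparing the orders at the two ends of $e$ gives a permutation $\tau_e\in S_{n_e}$, and we call the tuple $\tau=(\tau_e)$ a \emph{drawing}.

Every tuple of permutations comes from a unique ordered wiring, whose diagram we denote by $[\tau]$. We put $\ell(\tau)=\sum\ell(\tau_e)$, and we compare drawings by the product of the Bruhat orders. A drawing is \emph{minimal} if it has least length among the drawings with the same diagram.

A pair is \emph{inverted} if it is ordered differently at the two ends of its branch. Inverted pairs should not be confused with crossings. By (B1), reconnecting an inverted pair lowers the drawing, and reconnecting any other pair raises it.

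\begin{theorem}\label{thm:bruhat}
Let $\tau$ be a minimal drawing of a diagram $D$ on $T$. Then
\[
\overline{\cO_D}=\bigcup_{\sigma\leq\tau}\cO_{[\sigma]}.
\]
\end{theorem}

\subsection{Flags}

A \emph{flagging} of a representation $X$ is a complete flag in $X_h$ for every half $h$, such that at each switch the flag on the trunk consists of the flag on the lower twig followed by the preimage of the flag on the upper twig. Its \emph{type} is the tuple of the relative positions of the two flags on each branch. For example, a monomial representation of the wiring of $\tau$ has a flagging of type $\tau$.

Let $e$ be a large branch and $m$ a grid. Denote by $d_m\in S_{n_e}$ the permutation that lists the cells in the order $11,12,21,22$ at $h$, in the order $11,21,12,22$ at $h'$, and inverts no pair inside a cell. The permutations with grid $m$ form a double coset of $S_{n_{p_1}}\times S_{n_{p_2}}$ and $S_{n_{q_1}}\times S_{n_{q_2}}$, and $d_m$ is its shortest element.

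\begin{lemma}\label{lem:flag}
Let $X\in\cO_D$ have a flagging of type $\tau$.
\begin{enumerate}
\item There is a drawing $\sigma\leq\tau$ with $[\sigma]=D$.
\item If $\tau$ is minimal, then $[\tau]=D$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the size. On a terminal track there is only one diagram, so there is nothing to prove.

Suppose that two branches with permutations $x$ and $y$ can be merged. Forgetting the middle flag gives a flagging on the merged track, whose permutation $z$ on the merged branch satisfies $BzB\subset BxB\cdot ByB$. By (B2), every $z'\leq z$ is a product $x'y'$ with $x'\leq x$ and $y'\leq y$. Hence (1) follows by induction. If $\tau$ is minimal, then $\ell(xy)=\ell(x)+\ell(y)$, since otherwise we could replace $(x,y)$ by $(xy,1)$. Thus $z=xy$. The merged drawing is again minimal, and (2) follows by induction.

Suppose now that $e$ is large and that $X$ has grid $m$. Write $\tau_e=xd_my$ as in (B3). Let $F$ and $F'$ be the flags at $h$ and $h'$. By (B2) there are flags $F_1$ and $F_2$ in $X_e$ such that the successive relative positions of $F,F_1,F_2,F'$ are $x$, $d_m$ and $y$. The flag $F_1$ contains $U$, and $F_2$ contains $V$. A basis adapted to $F_1$ and $F_2$ shows that they induce the same flag on each $X_{ij}$. It also shows that the flags they induce on the $X_{p_i}$ and the $X_{q_j}$, respectively, are compatible with the new switches of $T_m$.

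Let $\widetilde T$ be obtained from $T_m$ by inserting a trivial switch and an extra branch between each of $p_1,p_2,q_1,q_2$ and its new switch. This track is smaller than $T$. The above flags give a flagging of $X'$ on $\widetilde T$. Its type $\widetilde\tau$ has the components of $x$ and $y$ on the extra branches, has the identity on the $e_{ij}$, and agrees with $\tau$ elsewhere.

Any drawing $\widetilde\sigma$ on $\widetilde T$ gives a drawing $\psi(\widetilde\sigma)$ on $T$ with the corresponding wiring. Its permutation on $e$ is $x'c\,d_my'$, where $x'$ and $y'$ come from the extra branches and $c$ comes from the $e_{ij}$. We have
\[
\psi(\widetilde\tau)=\tau\qquad\text{and}\qquad \ell(\psi(\widetilde\sigma))\leq\ell(\widetilde\sigma)+\ell(d_m),
\]
with equality for $\widetilde\tau$. Therefore $\widetilde\tau$ is minimal if $\tau$ is. Moreover, $\widetilde\sigma\leq\widetilde\tau$ implies $\psi(\widetilde\sigma)\leq\tau$ by the subword property. Both claims now follow by induction and Lemma~\ref{lem:split}.
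\end{proof}

\begin{lemma}\label{lem:reduced}
For every drawing $\tau$ there is a drawing $\sigma\leq\tau$ with $[\sigma]=[\tau]$ whose wiring is reduced.
\end{lemma}

\begin{proof}
Suppose that the wiring of $\tau$ contains a closed curve $\gamma^j$ with $j\geq2$. The $j$ strands over a given point of $\gamma$ travel together, and after one turn along $\gamma$ they come back cyclically permuted. Their order is preserved at every switch, so two of them are inverted on some branch. Reconnecting these two lowers the drawing and replaces $\gamma^j$ by two curves $\gamma^i$ and $\gamma^{j-i}$. The diagram is unchanged, and we conclude by induction on the length.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:bruhat}]
The flaggings of a point of $R_T$ are parametrised by $G_T/B_T$, where $B_T$ is the Borel subgroup fixing the standard flags. Hence the representations with a flagging of type $\tau$, and those with a flagging of type at most $\tau$, form the sets
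\[
Z^\circ=G_T\cdot\prod_eB\tau_eB\qquad\text{and}\qquad Z=G_T\cdot\prod_e\overline{B\tau_eB}.
\]
The set $Z$ is closed since $G_T/B_T$ is complete, so it is the closure of $Z^\circ$. By Lemma~\ref{lem:flag}(2) we have $Z^\circ\subset\cO_D$, and hence $Z\subset\overline{\cO_D}$.

Let $\sigma\leq\tau$. By Lemma~\ref{lem:reduced}, the monomial representations of the reduced wiring of $[\sigma]$ lie in $Z$. By (F2) this gives $\cO_{[\sigma]}\subset Z$. Taking $\sigma=\tau$, we find $Z=\overline{\cO_D}$. Finally, by Lemma~\ref{lem:flag}(1), every point of $Z$ lies in one of these families.
\end{proof}

As before, we write $D'\preceq D$ if $\cO_{D'}\subset\overline{\cO_D}$.

\begin{corollary}\label{cor:transfer}
Merging does not change the order $\preceq$. Moreover, let $e$ be a large branch and let $D$ have grid $m$ at $e$. Then
\begin{enumerate}
\item $D$ has a minimal drawing $\tau$ with $\tau_e=d_m$;
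\item if $D'$ also has grid $m$, then $D'\preceq D$ holds on $T$ if and only if it holds on $T_m$.
\end{enumerate}
\end{corollary}

\begin{proof}
For merging, apply Theorem~\ref{thm:bruhat} to a minimal drawing which is the identity on one of the two branches.

For (1), write the permutation on $e$ in a minimal drawing as $xd_my$ as in (B3), and move the components of $x$ and $y$ onto the branches of the four twigs. This preserves the wiring and does not increase the length.

For (2), note that the drawings $\sigma$ on $T$ with $\sigma_e=d_m$ correspond to the drawings $\sigma'$ on $T_m$ that are the identity on all $e_{ij}$. The drawing $\tau'$ is minimal, as in the proof of Lemma~\ref{lem:flag}. A drawing $\sigma\leq\tau$ has grid $m$ if and only if $\sigma_e=d_m$. The claim now follows from Theorem~\ref{thm:bruhat} on both tracks.
\end{proof}

\section{Resolutions of crossings on a train track}\label{sec:resolutions}

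In this section we pass from drawings to crossings. The difficulty is that a chain in the Bruhat order between two minimal drawings may pass through drawings that are not minimal.

\subsection{Statement of the theorem}

\begin{theorem}\label{thm:track}
Let $D$ and $D'$ be diagrams on a track $T$. Then $D'\preceq D$ if and only if $D$ is obtained from $D'$ by a sequence of resolutions.
\end{theorem}

We begin with the easier implication.

\begin{lemma}\label{lem:easy}
If $D_1$ is a resolution of $D'$, then $D'\preceq D_1$ and $D'\neq D_1$.
\end{lemma}

\begin{proof}
We use induction on the size. By Lemma~\ref{lem:split}(3) and Corollary~\ref{cor:transfer}, we may assume that the crossing lies on a large branch $e$, with one strand $a$ in the cell $(1,1)$ and the other strand $b$ in the cell $(2,2)$. Resolving it changes the grid, so $D_1\neq D'$.

Let $X$ be a monomial representation of the reduced wiring of $D'$. For $t\in K$, let $u_t$ be the automorphism of $X_e$ that sends $a$ to $a+tb$ and fixes the other strands. Define $X_t$ by transporting the exact sequence at $h'$ along $u_t$, so that $X_0=X$.

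For $t\neq0$, replace the basis vector $b$ by $a+tb$. The vector $a+tb$ comes from a strand of $q_1$ and maps to a non-zero multiple of a strand of $p_2$. The vector $a$ comes from a strand of $p_1$ and maps to a non-zero multiple of a strand of $q_2$. So $X_t$ is a monomial representation of the reconnected wiring. Thus $X\in\overline{\cO_{D_1}}$, and we conclude by (F2).
\end{proof}

\subsection{Heights}

The following lemma is a version of the existence of stackings \cite{LW}. We include a short proof.

\begin{lemma}\label{lem:heights}
For a reduced wiring there are injective functions $f\colon\Omega_e\to\mathbb{R}$, one for each branch, such that the sign of $f(b)-f(a)$ is preserved whenever a pair $a,b$ passes through a switch without separating.
\end{lemma}

\begin{proof}
It suffices to find total orders on the sets $\Omega_e$ with this property. Order the curves of the wiring arbitrarily, and use this order to compare strands on different curves. Orient every curve. Compare two strands of the same arc by the order in which the arc traverses them.

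To compare strands of the same closed curve, we may assume that $T$ is connected. Its fundamental group is free, so it has a total order invariant under left and right multiplication \cite{CR}. This order is invariant under conjugation, and hence transports canonically to every base point.

For a strand $a$ on $e$, let $g_a$ be the loop based at the midpoint of $e$ that runs once along the curve, starting at $a$. These loops are immersed and the curve is not a proper power, so distinct strands of the curve give distinct elements $g_a$. We order the strands by these elements. When $a$ and $b$ pass through a switch together, $g_a$ and $g_b$ are conjugated by the same path, so their order is preserved.
\end{proof}

We call $f(a)$ the \emph{height} of $a$. Note that $-f$ has the same property as $f$.

\subsection{Finding a crossing}

\begin{lemma}\label{lem:key}
If $D'\preceq D$ and $D'\neq D$, then there is a resolution $D_1$ of $D'$ with $D_1\preceq D$.
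\end{lemma}

\begin{proof}
We use induction on the size. The track is not terminal, since $D\neq D'$. If two branches can be merged, or if $D$ and $D'$ have the same grid at a large branch, then we conclude by Corollary~\ref{cor:transfer} and Lemma~\ref{lem:split}(3). So let $e$ be a large branch, with halves $h,h'$ and weight $n$, at which $D$ has grid $m$ and $D'$ has a different grid. Let $W$ be the reduced wiring of $D'$.

\smallskip
\noindent\textbf{Step 1: contacts.}
Choose a minimal drawing $\tau$ of $D$ with $\tau_e=d_m$, and a reduced word $d_m=s_1\cdots s_k$. Subdivide $e$ by trivial switches into $k$ branches, and put $s_i$ on the $i$-th of them. We keep the name $\tau$ for the resulting drawing.

Call an ordering of $W$ on the subdivided track \emph{admissible} if its drawing is at most $\tau$. Admissible orderings exist by Theorem~\ref{thm:bruhat}, Lemma~\ref{lem:reduced} and the subword property. In particular $k\geq1$, as the two grids differ.

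In an admissible ordering, the $i$-th piece of $e$ carries either $s_i$ or the identity. In the second case we call the pair in the two positions moved by $s_i$ a \emph{contact}, and we write it as $(a,b)$, where $a$ precedes $b$. There is at least one contact, since $W$ does not have grid $m$.

Reconnecting a contact gives a drawing which is still at most $\tau$. By Theorem~\ref{thm:bruhat}, it therefore suffices to find an admissible ordering with a contact that is a crossing of $W$.

\smallskip
\noindent\textbf{Step 2: two functions on orderings.}
Choose heights $f$ for $W$, using the same function on all pieces of $e$. For an ordering $o$ of $W$ and a half $g$, let $F_o(g,i)$ be the sum of the heights of the first $i$ strands at $g$. Put
\begin{align*}
\Psi(o)&=\sum_{g}\sum_{i=1}^{n_g}F_o(g,i),\\
\Theta(o)&=\big(F_o(h',n-m_{22})-F_o(h',m_{11}+m_{21})\big)\\
&\qquad-\big(F_o(h,m_{11}+m_{12})-F_o(h,m_{11})\big).
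\end{align*}
The first $m_{11}+m_{12}$ strands at $h$ are those entering $p_1$, and the first $m_{11}+m_{21}$ strands at $h'$ are those entering $q_1$. These two sets do not depend on $o$. Hence
\begin{equation}\label{eq:monotone}
\Theta(o)=F_o(h',n-m_{22})+F_o(h,m_{11})+\text{constant}.
\end{equation}

We claim that if $o$ is admissible, then
\begin{equation}\label{eq:contacts}
\Theta(o)=\sum_{\text{contacts }(a,b)}\big(f(b)-f(a)\big).
\end{equation}
Consider the $m_{12}$ paths of positions traced along $e$ by the strands of $\tau$ in the cell $(1,2)$. They start at the positions $m_{11}+1,\dots,m_{11}+m_{12}$ and end at the positions $m_{11}+m_{21}+1,\dots,n-m_{22}$. Each letter $s_i$ exchanges a strand of the cell $(1,2)$ with a strand of the cell $(2,1)$. So it involves exactly one of our paths, which it moves up by one position.

Along such a path, record the strand of $W$ that occupies the current position in $o$. This strand changes precisely at the contacts on the path, and at a contact $(a,b)$ it changes from $a$ to $b$. Adding up the changes in height over all the paths proves \eqref{eq:contacts}.

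\smallskip
\noindent\textbf{Step 3: an extremal ordering.}
After replacing $f$ by $-f$ if necessary, there is an admissible ordering with $\Theta\geq0$. Among these orderings choose one, say $o$, for which $\Psi$ is maximal. The sum in \eqref{eq:contacts} is non-empty and its terms are non-zero. Hence $o$ has a contact $(a,b)$ with $f(a)<f(b)$. Let $\rho\leq\tau$ be the drawing obtained by reconnecting it.

\smallskip
\noindent\textbf{Step 4: this contact is a crossing.}
Follow the pair $(a,b)$ in $W$ in either one of the two directions. Let $(a_0,b_0)=(a,b)$, $(a_1,b_1),\dots$ be the successive pairs, and let $e_0,e_1,\dots$ be their branches. We have $f(a_j)<f(b_j)$ for all $j$. Starting from $o_0=o$, we construct orderings $o_j$ of $W$, not necessarily admissible, such that
\begin{enumerate}
\item[(i)] reconnecting $(a_j,b_j)$ in the drawing of $o_j$ gives $\rho$;
\item[(ii)] $a_j$ precedes $b_j$ in $o_j$ at the far end of $e_j$.
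\end{enumerate}
Both conditions hold for $j=0$. If the pair separates at the far end of $e_j$, we stop. By (ii), the strand $b_j$ then takes the upper twig.

Otherwise the pair passes through the trunk and one twig of the switch at the far end of $e_j$. Define $o_{j+1}$ by exchanging the positions of its two strands at these two halves. This is again an ordering of $W$. Its drawing is that of $o_j$ with both $(a_j,b_j)$ and $(a_{j+1},b_{j+1})$ reconnected, so (i) holds for $j+1$.

The exchange moves the strand of greater height to the earlier position. Hence no number $F(g,i)$ decreases, and at least one increases. In view of \eqref{eq:monotone} we obtain
\[
\Psi(o_{j+1})>\Psi(o_j)\geq\Psi(o)\qquad\text{and}\qquad\Theta(o_{j+1})\geq\Theta(o_j)\geq0.
\]
By the choice of $o$, the ordering $o_{j+1}$ is not admissible. If the pair $(a_{j+1},b_{j+1})$ were not inverted in $o_{j+1}$, then by (i) the drawing of $o_{j+1}$ would be smaller than $\rho$, and $o_{j+1}$ would be admissible. So this pair is inverted. Since $b_{j+1}$ precedes $a_{j+1}$ at the near end of $e_{j+1}$, this proves (ii) for $j+1$.

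There are only finitely many orderings and $\Psi$ increases at each step, so the construction stops. Thus the pair separates in the chosen direction, with $b$ taking the upper twig. The same argument, starting again from $o$, applies to the other direction. Hence $(a,b)$ is a crossing.
\end{proof}

Note that Step 4 does not require the branches $e_j$ to be distinct, nor the pairs to be disjoint. This is what allows us to treat common segments that overlap themselves.

\begin{proof}[Proof of Theorem~\ref{thm:track}]
One implication is Lemma~\ref{lem:easy}. Conversely, let $D'\preceq D$ with $D'\neq D$. Lemmas~\ref{lem:key} and~\ref{lem:easy} give a resolution $D_1\neq D'$ with $D'\preceq D_1\preceq D$. We repeat this with $D_1$ in place of $D'$. Since there are finitely many diagrams, we eventually reach $D$.
\end{proof}

\section{Degenerations in the module varieties of a string algebra}\label{sec:back}

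In this section we deduce Theorem~\ref{thm:main} from Theorems~\ref{thm:bruhat} and~\ref{thm:track}.

Let $J\subset I$ be generated by the paths $\beta\alpha$ whose two arrows meet on the same side. Then $\rep(A,\dd)$ is closed in $\rep(KQ/J,\dd)$, and it is a union of families. If Theorem~\ref{thm:main} holds for $KQ/J$, then all the families $\cO_{D_i}$ in (3) lie in $\overline{\cO_D}$, so they consist of $A$-modules whenever $\cO_D$ does. We may therefore assume in the proof that $I=J$.

\subsection{The track of a diagram}

Fix a diagram of dimension vector $\dd$, and let $r_\alpha$ be its number of $\alpha$-edges. This is the rank of $\alpha$ on its family. Consider the following data.
\begin{itemize}
\item A space $X_v$ of dimension $d_v$ for each vertex $v$.
\item For each side $\epsilon$ of $v$, with incoming arrow $\beta$ and outgoing arrow $\alpha$, subspaces $L_{v,\epsilon}\subset N_{v,\epsilon}\subset X_v$ of dimension $r_\beta$ and of codimension $r_\alpha$, respectively. A missing arrow has rank zero.
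\item For each arrow $\alpha$ from the side $\epsilon$ of $v$ to the side $\epsilon'$ of $v'$, a space $E_\alpha$ of dimension $2r_\alpha$, together with an injection and a surjection
\[
X_v/N_{v,\epsilon}\hookrightarrow E_\alpha\twoheadrightarrow L_{v',\epsilon'}.
\]
\item Complete flags in the spaces $N_{v,\epsilon}/L_{v,\epsilon}$, in the cokernels of the injections, and in the kernels of the surjections.
\end{itemize}
These are the representations of a track $T$. It has a branch for each vertex $v$, and a large branch $e_\alpha$ for each arrow with $r_\alpha>0$. We take $h$ to be the half of $e_\alpha$ at the source of $\alpha$. Every flag is encoded by a tree of switches, and the leaves of the complete flags end at stops.

Letting $\alpha$ act by the composite
\[
X_v\longrightarrow X_v/N_{v,\epsilon}\longrightarrow E_\alpha\longrightarrow L_{v',\epsilon'}\longrightarrow X_{v'}
\]
defines a morphism $\Phi\colon R_T\to\rep(A,\dd)$.

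A wiring $W$ of $T$ gives a wiring $W^\flat$ for $A$, with the same sets $\Omega_v$. Its $\alpha$-edges are the strands of $e_\alpha$ in the cell $(1,2)$. A strand in the cell $(1,1)$ runs from $\Omega_v$ to a stop, a strand in the cell $(2,2)$ runs from $\Omega_{v'}$ to a stop, and a strand in the cell $(2,1)$ runs between two stops. The closed curves of $W$ and $W^\flat$ correspond to each other. We thus obtain a map $C\mapsto C^\flat$ on diagrams, and $\Phi(\cO_C)\subset\cO_{C^\flat}$.

\begin{lemma}\label{lem:flat}
If $C_1$ is a resolution of $C$ on $T$, then $C_1^\flat$ is either equal to $C^\flat$ or an elementary resolution of it.
\end{lemma}

\begin{proof}
Suppose first that the crossing can be followed to the branch of a vertex $v$. We resolve it there, at a pair $a,b\in\Omega_v$ in which $b$ is the upper strand.

A strand leaving a vertex through a given side has five possible courses. From the lowest to the highest, they are as follows:
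\begin{enumerate}
\item it traverses the incoming arrow $\beta$ backwards;
\item it enters $e_\beta$ and runs to a stop;
\item it runs to a stop through $N/L$;
\item it enters $e_\alpha$ and runs to a stop;
\item it traverses the outgoing arrow $\alpha$.
\end{enumerate}
They contribute the symbols $-1,0,0,0,1$, respectively. Hence $r^\epsilon(a)\leq r^\epsilon(b)$ for both sides $\epsilon$. If both inequalities are strict, then $a,b$ is a crossing in the sense of Definition~\ref{def:crossing}. If equality holds on one side, then the common sequence is eventually zero, since the pair separates on $T$. In that case reconnecting does not change the diagram $C^\flat$.

Otherwise the crossing can be followed to a branch $e_\alpha$. There its strands do not both enter $p_1$, and they do not both enter $q_2$. If one of them lies in the cell $(2,1)$, and the other does not lie in the cell $(1,2)$, then both run to stops on the same end of $e_\alpha$, and reconnecting does not change $C^\flat$. The cells $(1,2)$ and $(2,1)$ do not give a crossing. In the remaining case the strands lie in the cells $(1,1)$ and $(2,2)$, and reconnecting them joins two endpoints by a new $\alpha$-edge.
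\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It is clear that (2) implies (1).

Assume (1), and let $T$ be the track of $D$. There is a family of modules $X(t)$ over a smooth connected pointed curve, with $X(0)\in\cO_{D'}$ and $X(t)\in\cO_D$ for $t\neq0$. Away from $0$, the images and kernels of the arrows are subbundles. They extend over $0$ to subbundles satisfying
\[
\im X_\beta\subset L_{v,\epsilon}\subset N_{v,\epsilon}\subset\ker X_\alpha
\]
at every point. Each arrow $\alpha$ induces a map $\varphi_\alpha\colon X_v/N_{v,\epsilon}\to L_{v',\epsilon'}$. Put $E_\alpha=X_v/N_{v,\epsilon}\oplus L_{v',\epsilon'}$, with the graph of $\varphi_\alpha$ as the injection and the second projection as the surjection.

After shrinking the curve, we can choose the required complete flags and trivialise all bundles. This gives a curve in $R_T$ which lifts the family $X(t)$, up to isomorphism. Its general point lies in a family $\cO_C$ with $C^\flat=D$, and its special point lies in a family $\cO_{C'}$ with $C'^\flat=D'$. By Theorem~\ref{thm:bruhat} we have $C'\preceq C$. By Theorem~\ref{thm:track}, the diagram $C$ is obtained from $C'$ by resolutions, and Lemma~\ref{lem:flat} gives (3).

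To prove that (3) implies (2), we may assume that $r=1$. By (F2) it suffices to show that every monomial module $X$ of the reduced wiring $W'$ of $D'$ lies in $\overline{\cO_D}$. If $D$ is obtained by adding an edge, we let the scalar on that edge tend to zero.

If $D$ is obtained by resolving a crossing, let $T$ be the track of $D'$. Lift $W'$ to a wiring of $T$ that uses only the cells $(1,2)$ and $(2,1)$ on the branches $e_\alpha$. Then $X$ is isomorphic to the image under $\Phi$ of a monomial representation of this lift. Only the first, third and fifth of the courses listed in the proof of Lemma~\ref{lem:flat} occur, so the given crossing is a crossing on $T$. Let $C$ be its resolution, so that $C^\flat=D$. By Lemma~\ref{lem:easy}, the monomial representation lies in $\overline{\cO_C}$. Applying $\Phi$, we obtain $X\in\overline{\cO_D}$.
\end{proof}

\subsection{Examples}

\begin{example}
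Let $Q$ have an arrow $\beta\colon1\to2$, a loop $\alpha$ at $1$ and a loop $\gamma$ at $2$, and let $I=(\alpha^2,\gamma^2)$. This algebra is gentle and non-domestic, and $S_A$ is a pair of pants. Put $x=\alpha$ and $y=\beta\gamma\beta^{-1}$.

In dimension vector $(4,4)$ there are six diagrams without strings. The order on them is generated by the following resolutions, in which the most degenerate family comes first:
\[
\{xy^{-1},xy^{-1}\}\to\{xyx^{-1}y^{-1}\}\
\begin{matrix}\nearrow\\ \searrow\end{matrix}\
\begin{matrix}\{xyxy^{-1}\}\\[8pt] \{xyx^{-1}y\}\end{matrix}\
\begin{matrix}\searrow\\ \nearrow\end{matrix}\
\{xy,xy^{-1}\}\to\{xy,xy\}.
\]
The first arrow resolves a crossing between two curves. All the other arrows resolve self-crossings.
\end{example}

\begin{remark}
The equivalence of (1) and (2) does not extend to special biserial algebras, as one sees from Carlson's example \cite{Riedtmann}. Let $\Lambda=K[x,y]/(x^2,y^2)$, and let $M_\lambda=\Lambda/(x-\lambda y)$ for $\lambda\in K^*$. The exact sequence $0\to M_{-\lambda}\to\Lambda\to M_\lambda\to0$ shows that the orbit closure of $\Lambda$ meets the family of the band modules $M_\lambda\oplus M_\mu$. It does not contain this family, because the orbit and the family are disjoint and both have dimension $12$.
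\end{remark}

\end{document}
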